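\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{parskip}
\usepackage[margin=0.9in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\cd}{\operatorname{cd}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\et}{\textup{\'et}}
\newcommand{\Et}{\underline{\textup{\'Et}}_{\ell}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
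\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{Comparison of Stable Homotopy Categories over a General Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the full faithfulness of the constant functor $c:\SH\to\SH(S)$ for a scheme $S$ of finite valuative dimension whose residue fields have bounded virtual cohomological dimension. We show that full faithfulness at a prime $\ell$ forces three conditions: $S$ has no real points, $S$ is cdh acyclic, and $S[1/\ell]$ is \'etale acyclic. These conditions are sufficient when the residue fields are algebraically closed, for normal rings of algebraic numbers, and when $\ell$ is invertible and exceeds the cohomological dimensions of the residue fields. The last bound is sharp. In particular, $\SH\to\SH(\overline{\ZZ})$ is fully faithful with no prime inverted. We also determine the $\ZZ[1/\ell]$-schemes of finite valuative dimension over which the generalized \'etale Suslin-Voevodsky theorem holds.
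\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}
Every scheme $S$ comes with a constant functor $c:\SH\to\SH(S)$ from spectra to motivic spectra, and one would like to know when it is fully faithful. Levine \cite{Le} proved that it is over an algebraically closed field of characteristic zero. Over an algebraically closed field of exponential characteristic $p$, the functor $c[1/p]$ is fully faithful by Wilson-{\O}stv{\ae}r \cite{WO} and Zargar \cite{Za}. Zargar's proof uses \'etale realization, and also extends the comparison theorem of Suslin and Voevodsky \cite{SV} to effective torsion motivic spectra. Heller and Ormsby \cite{HO} studied a Galois equivariant version. The integral statement expected in \cite{Za} is false in positive characteristic by a theorem of Bachmann \cite{Ba2}. The motivic stable stems of fields have since been described at the characteristic by Bachmann-Hopkins \cite{BHop}, and for most fields away from it by Bachmann-Burklund-Xu \cite{BBX}.

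In this paper we pass from fields to general bases, which may be singular, non-Noetherian, or of mixed characteristic. The closest earlier results in this direction are the rigidity theorem of Bachmann-{\O}stv{\ae}r \cite{BO} for essentially smooth henselian local schemes, and the \'etale descent theorems of \cite{BEO} and \cite[\S6]{BBX}, which hold after inverting a Bott element or in a range of degrees.

Call a scheme \textit{finite-dimensional} if it has finite valuative dimension \cite[\S2.3]{EHIK1}. Examples are Noetherian schemes of finite Krull dimension and schemes integral over them. Call a scheme \textit{nonreal} if none of its residue fields can be ordered. For a prime $\ell$, let $d_\ell(S)\geq0$ be the supremum of the virtual $\ell$-cohomological dimensions of the residue fields of $S[1/\ell]$. Consider the following conditions.
\begin{enumerate}[(A)]
\item $S$ is nonreal.
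\item $R\Gamma_{\cdh}(S,\ZZ_{(\ell)})=\ZZ_{(\ell)}$.
\item $R\Gamma_{\et}(S[1/\ell],\FF_\ell)=\FF_\ell$.
\end{enumerate}

\begin{theorem}[Theorem~\ref{full}]\label{introfull}
Let $S$ be finite-dimensional with $d_\ell(S)<\infty$. If
\[c_{(\ell)}:\SH_{(\ell)}\to\SH(S)_{(\ell)}\]
is fully faithful, then \textup{(A), (B)} and \textup{(C)} hold. The converse is true in each of the following cases:
\begin{enumerate}[\upshape(a)]
\item all residue fields of $S$ are algebraically closed;
\item $S$ is the spectrum of a normal subring of $\overline{\QQ}$;
\item $\ell$ is invertible on $S$ and $d_\ell(S)<\ell$.
\end{enumerate}
For every $\ell$, the converse fails for some $\CC$-scheme with $d_\ell(S)=\ell$.
\end{theorem}

Over an algebraically closed field, the three conditions say that $\ell$ is not the characteristic, and we are back at the main theorem of \cite{Za}. In general they do not require $\ell$ to be invertible. For example, $c[1/p]$ is fully faithful over every Pr\"ufer domain whose fraction field is algebraically closed of exponential characteristic $p$ (corollary~\ref{aic}). Thus
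\[\SH\to\SH(\overline{\ZZ})\]
is fully faithful, although this fails at every closed point of $\Spec\overline{\ZZ}$. No such example exists among the Noetherian schemes covered by the theorem (corollary~\ref{noeth}). For a smooth complex variety $X$ of dimension at most three, $c$ is fully faithful exactly when $X(\CC)$ is $\ZZ$-acyclic and $\mathrm{CH}^2(X)/6=0$ (corollary~\ref{three}).

For the Suslin-Voevodsky theorem, and for the sheaf-theoretic version of $c$, we obtain complete answers over finite-dimensional bases. Here $\Gamma$ denotes the spectrum of sections of a motivic spectrum, and $\Gamma_{\et}$ that of its \'etale realization.

\begin{theorem}[Generalized Suslin-Voevodsky, theorem~\ref{susvoe}]
Let $S$ be a finite-dimensional $\ZZ[1/\ell]$-scheme and $d\geq0$. The map $\Gamma(U,E/\ell)\to\Gamma_{\et}(U,E/\ell)$ is an equivalence for all quasi-compact open $U\subset S$ and all $d$-effective $E\in\SH(U)$ if and only if $S$ is nonreal and $d_\ell(S)\leq d$.
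\end{theorem}

\begin{theorem}[Theorem~\ref{sheaves}]
Let $S$ be finite-dimensional. The functor from sheaves of spectra on the small Nisnevich site of $S$ to $\SH(S)$ is fully faithful on $\ell$-power torsion objects if and only if every residue field of $S$ is separably closed of characteristic different from $\ell$.
\end{theorem}

The proofs reduce to valuation rings by an excision argument. When $\ell$ is invertible, we reduce further to fields, using cdh-local left Kan extensions in the manner of Bachmann-Elmanto-Morrow \cite{BEM}. Over fields we compare the slice tower with its realization, as Levine and Zargar do. When $\ell$ is a residue characteristic, we pass to the generic point instead, and remove the contribution of the boundary by extracting roots. Annala and Elmanto \cite{AE} used infinite ramification in this way for motivic cohomology. To do so for the sphere we rely on the recent theorems of Bachmann-Hopkins \cite{BHop} and R\"ondigs \cite{Ro}.

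Theorem~\ref{introfull} is not a classification of all bases. When $\ell$ is invertible and $d_\ell(S)\geq\ell$, theorem~\ref{full} expresses the remaining obstruction through motivic cohomology in finitely many weights, but we do not decide whether different weights can cancel. When $\ell$ is not invertible, we prove sufficiency only in cases (a) and (b).

All schemes are quasi-compact and quasi-separated, and $\SH$ and $\SH(S)$ denote stable $\infty$-categories. We write $R$ for $\Spec R$ when convenient.

\section{Motivic Homotopy Theory}\label{motivic}
In this section, we fix notation and state the results from motivic homotopy theory that we use.

For $E\in\SH(S)$ and an $S$-scheme $X$, let $\Gamma(X,E)$ be the spectrum of maps $\one_X\to E_X$. It preserves colimits in $E$. Put $E(m)=\Sigma^{-m}\Gm^{\wedge m}\wedge E$. The \textit{$q$-effective} spectra form the localizing subcategory generated by the $\Sigma^\infty_+X(q)$ with $X$ smooth, and the \textit{cellular} spectra form the one generated by the $\one(m)$, $m\in\ZZ$. Let $M\ZZ$ be the motivic cohomology spectrum \cite{Sp,BEM}, which is the zeroth slice of $\one$ and is stable under base change. Put
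\[I=\fib(\one\to M\ZZ).\]

A presheaf of spectra on a category of schemes is \textit{finitary} if it sends cofiltered limits with affine transition maps to colimits. We call it \textit{excisive} if moreover it satisfies Nisnevich descent and sends abstract blow-up squares and Milnor squares to cartesian squares. Such a presheaf is insensitive to nilpotents.

\begin{enumerate}[(M1)]
\item The presheaf $\Gamma(-,E)$ is excisive \cite{Ci}, \cite[Appendix C]{Ho}, \cite{EHIK2}. In finite Krull dimension, restriction to residue fields is conservative \cite[Proposition B.3]{BH1}. In particular $I\otimes\QQ=0$ on a finite-dimensional nonreal scheme, since this holds over nonreal fields \cite[\S\S16.1--16.2]{CD}.

\item We have $\Gamma(X,M\ZZ)=R\Gamma_{\cdh}(X,\ZZ)$, and $\Gamma(X,M\ZZ(q))=0$ for $q<0$. On $\ZZ[1/\ell]$-schemes,
\[\Gamma(-,M\FF_\ell(q))\simeq L_{\cdh}\tau^{\leq q}R\Gamma_{\et}(-,\mu_\ell^{\otimes q})\]
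\cite[Theorem 1.1]{BEM}. We denote the cohomology groups of this complex by $H^i(X,\FF_\ell(q))$.

\item Let $F_q$ and $\sigma_q$ be the $q$-effective cover and the $q$-th slice of $\one_{(\ell)}$ over $\ZZ[1/\ell]$. Thus $F_0=\one_{(\ell)}$ and $F_1=I_{(\ell)}$. By \cite[Theorem 2.12]{RSO},
\[\sigma_q\simeq\bigvee_s\Sigma^{2q-s}M\big(\mathrm{Ext}^{s,2q}_{BP_*BP}(BP_*,BP_*)\big)(q).\]
For $q>0$ these Ext groups are finite and vanish unless $1\leq s\leq q$. They are all zero exactly when $\ell-1$ does not divide $q$. Hence $\sigma_q/\ell$ is a finite extension of spectra $\Sigma^aM\FF_\ell(q)$ with $q\leq a\leq2q$. The formula also shows that the tower $F_\bullet$ pulls back to the slice tower over any field of characteristic different from $\ell$. The spectrum $M\ZZ$ is cellular by the Hopkins-Morel isomorphism \cite{BHop}, and therefore so are the $F_q$.

\item If $k$ is a nonreal field of characteristic different from $\ell$ and $\cd_\ell(k)<\infty$, then $\lim_q\Gamma(k,F_q(m)/\ell)=0$ for every $m$. This is \cite[Theorem 5.3]{BEO}, which applies because $[-1]$ is nilpotent over $k$.

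\item Let $R$ be a henselian local ring, essentially smooth over $\ZZ[1/\ell]$, with residue field $k$. Then $\Gamma(R,E/\ell)\simeq\Gamma(k,E/\ell)$ for cellular $E$ \cite[Proposition 3.1]{BO}.

\item The spectrum $\Gamma(\FF_\ell,\one)_{(\ell)}$ is an $H\ZZ$-module \cite{Ba2}. This ring spectrum is therefore acyclic for the Morava $K$-theories $K(n)$ at $\ell$, $1\leq n<\infty$, and so is its module $\Gamma(X,E)_{(\ell)}$ for any $\FF_\ell$-scheme $X$ and $E\in\SH(X)$. For a field $k$ of characteristic $\ell$, \cite{BHop} gives
\[\pi_{**}\one^\wedge_\ell\cong\mathrm{Ext}_{BP_*BP}(BP_*,BP_*)\otimes_{\ZZ[\eta]}K^{MW}_*(k)^\wedge_\ell.\]
If $k$ is algebraically closed, the weight zero part is $\ZZ_\ell$ in degree zero. Hence $\Gamma(k,I/\ell)=0$.
\end{enumerate}

We also use that a spectral space of Krull dimension $\leq n$, and the Nisnevich topos of a scheme of Krull dimension $\leq n$, are hypercomplete of homotopy dimension $\leq n$ \cite[\S3]{CM}. The same holds for the cdh topos of a scheme of valuative dimension $\leq n$ \cite[\S2.4]{EHIK1}. Henselian valuation rings give a conservative family of points of the latter \cite{GK}.

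\section{\'Etale Realization Functors}\label{etale}
In this section, we introduce the fibre of the \'etale comparison map and study it over fields.

Let $X$ be a $\ZZ[1/\ell]$-scheme. By rigidity \cite{Ba1,BH2}, the inclusion of the small \'etale site identifies $\ell$-complete hypersheaves of spectra on $X_{\et}$ with $\ell$-complete \'etale motivic spectra. \'Etale localization thus gives a symmetric monoidal, colimit preserving functor $\Et$ from $\SH(X)$ to these hypersheaves. It sends $\one/\ell$ to the constant sheaf $\bS/\ell$ and $M\FF_\ell(q)$ to $\mu_\ell^{\otimes q}$, and commutes with pullbacks and with $f_\sharp$ for smooth $f$. It also commutes with $p_*$ when $p$ is a finitely presented closed immersion, by localization, or a projective space, by Atiyah duality (cf. \cite[\S2.4]{CD}).

Write $\Gamma_{\et}(X,E)$ for the sections of $\Et(E_X)$. For an arbitrary scheme $X$, put
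\[Q(X,E)=\fib\big(\Gamma(X,E/\ell)\to\Gamma_{\et}(X[1/\ell],E/\ell)\big),\qquad Q_q(X)=Q(X,M\ZZ(q)).\]
On $\ZZ[1/\ell]$-schemes, (M2) gives
\begin{equation}\label{Qq}
Q_q\simeq\big(L_{\cdh}\tau^{>q}R\Gamma_{\et}(-,\mu_\ell^{\otimes q})\big)[-1].
\end{equation}
This is a finitary presheaf of complexes in cohomological degrees $\geq q+2$.

\begin{lemma}\label{exc}
Fix $n$ and $d$. On nonreal schemes $X$ of Krull dimension $\leq n$ with $d_\ell(X)\leq d$, both $\Gamma_{\et}(X[1/\ell],E/\ell)$ and $Q(X,E)$ are excisive in $X$ and preserve colimits in $E$.
\end{lemma}

\begin{proof}
For nonreal fields, virtual and ordinary cohomological dimension agree. So every quasi-compact \'etale $X[1/\ell]$-scheme has $\ell$-cohomological dimension $\leq n+d$ \cite[Corollary 3.29]{CM}. Each homotopy group of the sections of $\Et(E/\ell)$ then depends on a fixed finite range of its homotopy sheaves. This reduces the claims about $\Gamma_{\et}$ to the known ones for torsion abelian sheaves; see \cite{BM} for excision. The claims about $Q$ follow from (M1).
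\end{proof}

The next argument is that of \cite{Le,Za}, with the cohomological dimension taken into account.

\begin{proposition}\label{field}
Let $k$ be a nonreal field of characteristic different from $\ell$ with $\cd_\ell(k)\leq d$, and let $q,m\geq0$. Then $\Gamma(k,F_q(m)/\ell)$ is $(q-d)$-connective. If $q+m\geq d$, then $Q(k,F_q(m))=0$.
\end{proposition}

\begin{proof}
By (M2) and (M3), $\Gamma(k,\sigma_r(m)/\ell)$ is $(r-d)$-connective. Together with (M4), this gives the first claim.

Over $\overline{k}$, the spectrum $F_r$ is built by colimits and extensions from spectra $\Gm^{\wedge b}\wedge\Sigma^\infty_+X$ with $b\geq r$ \cite[Proposition 4.7]{Le}. Hence $\Et(F_r(m)/\ell)$ has $r$-connective stalk, and its sections over $k$ are $(r-d)$-connective. Thus $Q(k,F_r(m))$ is $(r-d-1)$-connective.

If $q+m\geq d$, then $Q(k,\sigma_r(m))=0$ for all $r\geq q$ by \eqref{Qq}. So $Q(k,F_q(m))\simeq Q(k,F_r(m))$ for all $r\geq q$, and this spectrum vanishes.
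\end{proof}

\section{Reduction to Valuation Rings}\label{valuation}
In this section, we extend the second part of proposition~\ref{field} to finite-dimensional schemes. A direct appeal to cdh stalks would introduce fields of arbitrarily large cohomological dimension. The following lemma avoids this.

Say that a valuation ring \textit{belongs to $S$} if it is a quotient, by a prime ideal, of a valuation ring of a residue field of $S$ with a given centre on $S$. Residue fields of $S$ are examples.

\begin{lemma}\label{dev}
Let $S$ have valuative dimension $\leq n$. Let $F$ be an excisive presheaf on those $S$-schemes of Krull dimension $\leq n$ whose residue fields have transcendence degree $\leq n$ over those of $S$. If $F$ vanishes on the valuation rings belonging to $S$, then $F(S)=0$.
\end{lemma}

\begin{proof}
The hypotheses pass to subschemes, so we may take $S=\Spec A$. We first show that for $f\in A$,
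\begin{equation}\label{split}
F(A)\xrightarrow{\ \sim\ }F(A[1/f])\times F(A/f).
\end{equation}
Let $S_J$ run through the blow-ups of $S$ in finitely generated ideals $J$ containing a power of $f$. They have dimension $\leq n$, as do their fibres, so $F$ is defined on them. Their limit $\tilde S$ is a locally ringed spectral space of dimension $\leq n$. A quasi-compact open $W\subset\tilde S$ comes from opens $W_J\subset S_J$, and
\[\colim_JF(W_J)\to\colim_JF(W_J[1/f])\times\colim_JF(W_J/f)\]
is a map of sheaves on $\tilde S$. Its stalk at a point with local ring $\cO$ is $F(\cO)\to F(\cO[1/f])\times F(\cO/f)$. This is an equivalence if $f$ is a unit in $\cO$.

Otherwise $f$ is a nonzerodivisor in the maximal ideal of $\cO$, and every finitely generated ideal containing a power of $f$ is principal. By \cite[Chapter 0, \S8.7]{FK}, the ring $\cO[1/f]$ is then local, and $\cO=\cO[1/f]\times_KV$ for a valuation ring $V$ of its residue field $K$. As the blow-ups do not change $S[1/f]$, the field $K$ is a residue field of $S$. So $K$, $V$ and $(\cO/f)_{\mathrm{red}}=(V/f)_{\mathrm{red}}$ belong to $S$. We get $F(\cO/f)=0$, and $F(\cO)\simeq F(\cO[1/f])$ by Milnor excision.

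By hypercompleteness, the map of sheaves is an equivalence. On global sections, this says that
\[\colim_J\fib\big(F(S_J)\to F(S_J/f)\big)\simeq F(A[1/f]).\]
Each term on the left is the fibre of $F(A)\to F(A/f)$, by blow-up excision. This proves \eqref{split}.

Now suppose $0\neq\alpha\in\pi_*F(A)$. Since $F$ is finitary, Zorn's lemma gives an ideal maximal among those modulo which $\alpha$ is nonzero. Replace $A$ by the quotient. For every $f\neq0$, the class $\alpha$ vanishes on $A/f$, so it is nonzero on $A[1/f]$ by \eqref{split}. If $fg=0$, then $A\to A[1/f]$ factors through $A/g$, and so $g=0$. Thus $A$ is a domain, and $\alpha$ is nonzero on its fraction field. This field is a residue field of $S$, a contradiction.
\end{proof}

\begin{proposition}\label{rigid}
Let $V$ be a henselian valuation ring whose residue field $k$ is nonreal of characteristic different from $\ell$. Then $\Gamma(V,F_q(m)/\ell)\simeq\Gamma(k,F_q(m)/\ell)$ for $q,m\geq0$.
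\end{proposition}

\begin{proof}
By (M2), the analogous statement holds for $M\FF_\ell(j)$, and hence for $(F_0/F_q)(m)/\ell$. It therefore suffices to treat $\one(m)/\ell$.

By Hensel's lemma, $V$ receives a map from a nonreal smooth $\ZZ[1/\ell]$-algebra $B$. Indeed, take $\ZZ[1/2\ell][x_1,\dots,x_r]/(1+\sum x_i^2)$ for suitable $r$ if $\operatorname{char}k\neq2$, and $\ZZ[1/7\ell][x]/(x^2+x+2)$ otherwise. For $E\in\SH(B)$, left Kan extend $\Gamma(-,E/\ell)$ from smooth to finite type $B$-schemes, and let $E^\flat$ be the cdh sheafification. We extend it to all $B$-algebras by filtered colimits. There is a natural map $E^\flat\to\Gamma(-,E/\ell)$.

\textit{Step 1. If $E$ is cellular and $W$ is a henselian valuation ring over $B$ with residue field $\kappa$, then $E^\flat(W)\simeq\Gamma(\kappa,E/\ell)$.}

The stalk $E^\flat(W)$ is the colimit of $\Gamma(R,E/\ell)$ over the category $\mathcal J$ of ind-smooth $B$-algebras $R\to W$, of cardinality below a large bound. This category has an initial object. So we must show that the colimit of
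\[\Phi(R)=\fib\big(\Gamma(R,E/\ell)\to\Gamma(\kappa,E/\ell)\big)\]
is zero. Choose a polynomial $B$-algebra $P$ surjecting onto $W$. Let $h(R)$ be the henselian local ring of $R\otimes_BP$ at the kernel of the surjection to $\kappa$. Then $h$ is an endofunctor of $\mathcal J$ receiving a map from the identity. Thus the identity of $\colim\Phi$ factors through $\colim\Phi h$. But $\Phi h=0$ by (M5) and passage to filtered colimits.

\textit{Step 2. If $X$ is a finite type $B$-scheme of dimension $n$, then $F_q(m)^\flat(X)$ is $(q-3n-2)$-connective.}

Write $G=F_q(m)^\flat$ and induct on $n$. Let $i<q-3n-2$. If $X'\to X$ is a blow-up of an integral scheme in a nonzero ideal, or the disjoint union of the reduced irreducible components, then $\pi_iG(X)\to\pi_iG(X')$ is injective. Indeed, the other two corners of the abstract blow-up square have smaller dimension. We may thus assume that $X$ is integral, and must show that $\colim_{X'}\pi_iG(X')=0$, where $X'$ runs through its blow-ups.

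The spectrum $\colim G(X')$ is the global sections of a sheaf on the Riemann-Zariski space of $X$, which has dimension $\leq n$. The stalks are the $G(W)$ for valuation rings $W$ of the function field, of rank $\leq n$. The Nisnevich local rings of such a $W$ are henselian valuation rings. Their residue fields are nonreal and of transcendence degree $\leq n$ over the prime field, so have $\cd_\ell\leq n+2$. On these rings $G$ is $(q-n-2)$-connective, by step 1 and proposition~\ref{field}. Hence $G(W)$ is $(q-2n-2)$-connective, and $\colim G(X')$ is $(q-3n-2)$-connective.

\textit{Step 3.} By step 1 and the first paragraph, $E^\flat\to\Gamma(-,E/\ell)$ is an equivalence for $E=(F_0/F_q)(m)$, since it is one on stalks. By step 2,
\[\one(m)^\flat\simeq\lim_q\Gamma\big(-,(F_0/F_q)(m)/\ell\big).\]
It follows that the cdh sheaves $\Sigma^{2m}\one(m)^\flat$ are $\bA^1$-invariant, and that the $\PP^1$-prespectrum which they form is an $\Omega$-spectrum.

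By construction, the motivic localization of this prespectrum is the image of $\one/\ell$ in the category of motivic spectra on the big cdh site of $B$. By a theorem of Cisinski and Khan \cite{Kh}, that image represents $X\mapsto\Gamma(X,\one/\ell)$, and likewise for its twists. Our prespectrum is already local, so $\one(m)^\flat\simeq\Gamma(-,\one(m)/\ell)$. Now apply step 1 to $V$.
\end{proof}

\begin{proposition}\label{spheres}
Let $S$ be a finite-dimensional nonreal $\ZZ[1/\ell]$-scheme. If $q,m\geq0$ and $q+m\geq d_\ell(S)$, then $Q(S,F_q(m))=0$.
\end{proposition}

\begin{proof}
By lemmas~\ref{exc} and~\ref{dev}, it suffices to prove the vanishing on a valuation ring $V$ belonging to $S$. Each residue field $k$ of $\Spec V$ is the residue field of a valuation on a residue field $K$ of $S$. By ramification theory, an $\ell$-Sylow subgroup of the absolute Galois group of $k$ embeds in the absolute Galois group of $K$. Hence $\cd_\ell(k)\leq d_\ell(S)$.

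As $V$ has finite rank, we may check the vanishing on its Nisnevich local rings. These are henselian valuation rings whose residue fields are finite over such fields $k$. Restriction to the residue field is an equivalence on the motivic side by proposition~\ref{rigid}, and on the \'etale side because the ring is henselian. Proposition~\ref{field} finishes the proof.
\end{proof}

\section{Infinite Ramification}\label{ramification}
In this section, $\ell$ is allowed to be a residue characteristic. By (M6), restriction to the closed point of a valuation ring may then lose information, and we restrict to the generic point instead.

We begin with a formal consequence of known purity theorems. Let $R$ be a discrete valuation ring of a number field, with uniformizer $\pi$ and closed point $i:\Spec k\to\Spec R$. Pulling back the Thom class of $0\in\bA^1$ along $\pi$ gives the purity map $\theta_\pi:\one_k(-1)[-2]\to i^!\one_R$.

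\begin{lemma}\label{purity}
The map $\theta_\pi$ is an equivalence.
\end{lemma}

\begin{proof}
Let $P$ be its cofibre. Since $i^!$ preserves colimits and twists, $P\wedge E$ is the cofibre of the purity map of $E$ whenever $E$ is cellular. The purity map is an equivalence for $\one[\eta^{-1}]$ by R\"ondigs \cite{Ro}, and for $M\ZZ$ by Spitzweck \cite{Sp}. As $M\ZZ$ is cellular \cite{BHop}, we get $P[\eta^{-1}]=0$ and $P\wedge M\ZZ=0$.

The sections of $i^!\Gm^{\wedge w}$ on a function field over $k$ are the fibre of $\Gamma(W,\Gm^{\wedge w})\to\Gamma(W[1/\pi],\Gm^{\wedge w})$, for a discrete valuation ring $W$ essentially smooth over $R$. The source is $(-1)$-connective and the target is connective, by stable connectivity \cite{Dr}. So $P$ is bounded below in the homotopy $t$-structure.

Suppose that $P/\eta\neq0$, and let $N$ be its lowest nonzero homotopy module. The homotopy module of $(P/\eta)\wedge M\ZZ$ in the same degree is $N/\eta$, so $N=\eta N$. But $\eta^2N=0$, a contradiction. Therefore $P\simeq P[\eta^{-1}]=0$.
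\end{proof}

For a quasi-compact open immersion $j:U\to B$, call the pair $(B,U)$ \textit{acyclic} if $\one_B/\ell\to j_*\one_U/\ell$ is an equivalence. This property is preserved by smooth base change. By continuity, it is also preserved by base change to a cofiltered limit of smooth $B$-schemes with affine transition maps. An example of such a limit is $\bA_B^\infty:=B[y^{1/\ell^\infty}]$.

Recall that the $e$-th power map of $\PP^1$ has stable degree $e_\epsilon=\sum_{a=0}^{e-1}\langle(-1)^a\rangle$ \cite{DI}. This equals $e$ when $-1$ is a square on the base.

\begin{lemma}\label{pairs}\leavevmode
\begin{enumerate}[\upshape(1)]
\item Let $R$ be a valuation ring of an algebraic extension $K$ of $\QQ$, with $\ell$-divisible value group. Then $(\Spec R,\Spec K)$ is acyclic.
\item If $(B,U)$ is acyclic and $-1$ is a square on $B$, then $(\bA^\infty_B,\bA^\infty_U[1/y])$ is acyclic.
\item Let $(B,U)$ be as in \textup{(2)}, and let $t_n$, $n\geq0$, be functions on $B$ with $t_{n+1}^\ell=t_n$. Let $N$ be the limit of the schemes $\{xy=t_n\}\subset\bA^2_B$ along $(x,y)\mapsto(x^\ell,y^\ell)$. Then $(N,N_U)$ is acyclic.
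\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $R\neq K$. Write $R$ as a filtered union of discrete valuation rings $R_\alpha$ of number fields. By continuity and lemma~\ref{purity}, the fibre of $\one\to j_*\one$ is the direct image of a filtered colimit of copies of $\one(-1)[-2]$ on the closed point. If $\pi_\alpha=u\pi_\beta^e$ with $u$ a unit, the transition map is $\langle u\rangle e_\epsilon$. As $\beta$ grows, this becomes divisible by arbitrary powers of $\ell_\epsilon$. Over a field of positive characteristic, $\ell_\epsilon-\ell$ is nilpotent. So the colimit vanishes modulo $\ell$.

(2) The same argument, with homotopy purity in place of lemma~\ref{purity}, shows that $(\bA^\infty_B,\bA^\infty_B[1/y])$ is acyclic. The pair $(\bA^\infty_B[1/y],\bA^\infty_U[1/y])$ is acyclic by base change. Compose the two.

(3) We use a global argument, of the kind introduced by Deligne for \'etale nearby cycles. Compactify the curve $xy=t_n$ to
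\[\bar N_n=\{X_1Y_1=t_nX_0Y_0\}\subset\PP^1\times\PP^1\times B.\]
The transition maps extend to finite maps. Let $g:\bar N\to B$ be the limit. Then $g_*\one$ is the colimit of the direct images of $\one$ from the $\bar N_n$, and so commutes with base change. Over $B[1/t_0]$, each $\bar N_n$ is a projective line. Over the reduced complement, it is a wedge of two projective lines. The transition maps have degree $\ell$ on every line. By localization, $\one/\ell\simeq g_*\one/\ell$.

Let $C$ be the cofibre of $\one/\ell\to j_*\one/\ell$ for the pair $(\bar N,\bar N_U)$. It follows that $g_*C$ is the corresponding cofibre for $(B,U)$, which is zero. On the other hand, the opens $X_1\neq0$ and $Y_1\neq0$ of $\bar N$ are copies of $\bA^\infty_B$, so $C$ vanishes on them. Their reduced complement maps to $B$ by a closed immersion, and direct image along a closed immersion is conservative. Hence $C=0$. Finally, $N$ is open in $\bar N$.
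\end{proof}

\begin{proposition}\label{generic}
Let $V$ be a valuation ring with algebraically closed fraction field $K$. Then $\Gamma(V,\one/\ell)\simeq\Gamma(K,\one/\ell)$ for every prime $\ell$.
\end{proposition}

\begin{proof}
The fibre of this map is the filtered colimit of the fibres of $\Gamma(A,\one/\ell)\to\Gamma(A[1/f],\one/\ell)$, over finitely generated subrings $A\subset V$ and nonzero $f\in A$. It suffices to show that each map of pairs
\[(\Spec V,\Spec K)\to(\Spec A,\Spec A[1/f])\]
factors through an acyclic pair.

Suppose that $V$ has mixed characteristic $(0,p)$. By de Jong's theorem \cite[Theorem 8.2]{dJ}, there is an alteration $X$ of $\Spec A_{(p)}$ which, \'etale locally near its special fibre, is smooth over a scheme
\[M=\Spec R[x_1,\dots,x_r,y_1,\dots,y_s]/(x_1\cdots x_r-\pi),\]
in such a way that $f$ is invertible wherever $\pi y_1\cdots y_s$ is. Here $R$ is a discrete valuation ring of a number field, with uniformizer $\pi$. Since $K$ is algebraically closed, $\Spec K$ lifts to the generic point of $X$. By properness, the lift extends to $\Spec V$. As $V$ is strictly henselian, we may replace $X$ by an \'etale neighbourhood which is smooth over $M$.

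Choose compatible $\ell$-power roots of the $x_a$ and $y_b$ in $V$. The products $\pi_n=\prod_ax_a^{1/\ell^n}$ lie in $\bar R=V\cap\overline{\QQ}$. We obtain a lift of $\Spec V\to M$ to
\[M_\infty=\Spec\bar R[x_a^{1/\ell^\infty},y_b^{1/\ell^\infty}]\big/\big(x_1^{1/\ell^n}\cdots x_r^{1/\ell^n}-\pi_n:n\geq0\big).\]
The pair $(M_\infty,M_\infty[1/\pi y_1\cdots y_s])$ is acyclic: start from lemma~\ref{pairs}(1) for $\bar R$, apply (3) $r-1$ times, and then apply (2) $s$ times. Its smooth base change to $X\times_MM_\infty$ is the required pair.

If $V$ contains a field, it contains an algebraically closed field $k_0$. We argue in the same way with $M=\bA^s_{k_0}$, using \cite[Theorem 4.1]{dJ} and lemma~\ref{pairs}(2).
\end{proof}

\begin{proposition}\label{closed}
If $S$ is finite-dimensional with algebraically closed residue fields, then $Q(S,I)=0$ for every prime $\ell$.
\end{proposition}

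\begin{proof}
A valuation ring $V$ belonging to $S$ has algebraically closed fraction field $K$. By lemmas~\ref{exc} and~\ref{dev}, it suffices to show that $Q(V,I)=0$.

Since $V$ is henselian, $R\Gamma_{\cdh}(V,\ZZ)=\ZZ$. So proposition~\ref{generic} gives $\Gamma(V,I/\ell)\simeq\Gamma(K,I/\ell)$. The sheaf $\Et(I/\ell)$ is constant, and $V[1/\ell]$ is either zero or strictly henselian with fraction field $K$. Hence $Q(V,I)\simeq Q(K,I)$. This vanishes by proposition~\ref{field} if $\operatorname{char}K\neq\ell$, and by (M6) otherwise.
\end{proof}

\section{Proof of the Main Theorem}\label{main}
In this section, we prove the following more precise form of theorem~\ref{introfull} and derive its corollaries.

\begin{theorem}\label{full}
Let $S$ be finite-dimensional, and let $\ell$ be a prime with $d=d_\ell(S)<\infty$.
\begin{enumerate}[\upshape(1)]
\item If $c_{(\ell)}$ is fully faithful, then \textup{(A), (B)} and \textup{(C)} hold.
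\item Suppose that \textup{(A), (B)} and \textup{(C)} hold and that $\ell$ is invertible on $S$. Then $\pi_n\bS_{(\ell)}\to\pi_n\Gamma(S,\one)_{(\ell)}$ is bijective for $n\geq d-3$. For each multiple $q$ of $\ell-1$ with $0<q<d$, consider the condition
\[(\mathrm D_q)\qquad H^i(S,\FF_\ell(q))=0\quad\text{for all }i\geq q+2.\]
If all of these hold, then $c_{(\ell)}$ is fully faithful. If exactly one fails, then it is not.
\item Conditions \textup{(A), (B)} and \textup{(C)} imply that $c_{(\ell)}$ is fully faithful in cases \textup{(a), (b)} and \textup{(c)} of theorem~\ref{introfull}.
\item For every $\ell$, some finite-dimensional affine $\CC$-scheme with $d=\ell$ satisfies \textup{(A), (B)} and \textup{(C)}, while $c_{(\ell)}$ is not fully faithful over it.
\end{enumerate}
\end{theorem}

The right adjoint $\Gamma(S,-)$ of $c$ preserves colimits. Therefore $c_{(\ell)}$ is fully faithful if and only if the unit
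\[u:\bS_{(\ell)}\to\Gamma(S,\one)_{(\ell)}\]
is an equivalence. For the same reason, $c[1/p]$ is fully faithful if and only if $c_{(\ell)}$ is for all $\ell\neq p$.

\begin{lemma}\label{cofibre}
Let $S$ be as in theorem~\ref{full} and satisfy \textup{(A), (B)} and \textup{(C)}. Then the cofibre $T$ of $u$ has $\ell$-power torsion homotopy groups, and $T/\ell\simeq Q(S,I)$. In particular, $c_{(\ell)}$ is fully faithful if and only if $Q(S,I)=0$.
\end{lemma}

\begin{proof}
By (A) and (M1), $I\otimes\QQ=0$. So $u$ is a rational equivalence by (B). By (C) and the descent spectral sequence, the composite
\[\bS/\ell\to\Gamma(S,\one/\ell)\to\Gamma_{\et}(S[1/\ell],\one/\ell)\]
is an equivalence, whence $T/\ell\simeq Q(S,\one)$. Finally, (B) and (C) give $Q(S,M\ZZ)=0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{full}]
(1) Suppose that $u$ is an equivalence. Then $\langle-1\rangle\in\pi_0\Gamma(S,\one)_{(\ell)}$ is a multiple of $1$. In the Grothendieck-Witt ring of an ordered field, this class has rank $1$ and signature $-1$. So no residue field can be ordered, which is (A).

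Let $D$ be the $\ell$-localized cofibre of $\bS\to\Gamma_{\cdh}(S,\bS)$, where the target is the sections of the constant cdh sheaf. The cdh topos has finite homotopy dimension, and its global sections preserve colimits. So $D$ is bounded below, and $D\wedge H\ZZ$ is the cofibre of $\ZZ_{(\ell)}\to R\Gamma_{\cdh}(S,\ZZ_{(\ell)})$. By (M1) and (M2), the map of constant cdh sheaves $\bS\to H\ZZ$ factors through $\Gamma(-,\one)$. Hence the Hurewicz map $D\to D\wedge H\ZZ$ factors through the cofibre of $u$, and is null. By the Hurewicz theorem, $D=0$. This gives (B).

For (C), put $U=S[1/\ell]$. The fibre of $\Gamma(S,\one/\ell)\to\Gamma(U,\one/\ell)$ is the sections of a motivic spectrum over $S\otimes\FF_\ell$, so it is $K(n)$-acyclic by (M6). By proposition~\ref{spheres}, $Q(U,\one)\simeq Q(U,F_0/F_d)$. This is a finite extension of shifts of the complexes $Q_q(U)$, so it is $K(n)$-acyclic too. Smashing $u$ with $K(n)/\ell$ and using lemma~\ref{exc}, we find that
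\[K(n)/\ell\to\Gamma(U_{\et},K(n)/\ell)\]
is an equivalence. The same then holds for the retract $K(n)$ of $K(n)/\ell$.

Let $N$ bound the $\ell$-cohomological dimension of $U$, and choose $n$ with $2\ell^n-2>N$. The descent spectral sequence degenerates for degree reasons, and gives $H^i_{\et}(U,\FF_\ell)\cong\pi_{-i}K(n)$ for $0\leq i\leq N$. This is (C).

(2) By proposition~\ref{spheres}, $Q(S,I)$ has a finite filtration with graded pieces $Q(S,\sigma_q)$, $0<q<d$. Only multiples $q$ of $\ell-1$ contribute. For these, $Q(S,\sigma_q)$ is a finite extension of spectra $\Sigma^aQ_q(S)$ with $a\leq2q$, and has a shift of some $Q_q(S)/\ell^r$, $r\geq1$, as a summand. So it vanishes exactly when $Q_q(S)$ does.

For such $q$ we have $\mu_\ell^{\otimes q}\cong\FF_\ell$. By (C), it follows that $H^i(Q_q(S))\cong H^i(S,\FF_\ell(q))$ for $i\geq q+2$. The other cohomology groups vanish by \eqref{Qq}. Thus $Q(S,\sigma_q)=0$ if and only if $(\mathrm D_q)$ holds, and the claims on full faithfulness follow from lemma~\ref{cofibre}.

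Moreover, $Q(S,\sigma_q)$ has homotopy in degrees $\leq q-2\leq d-3$. Hence the torsion spectrum $T$ has homotopy in degrees $\leq d-4$, which gives the stated range.

(3) Case (c) is contained in (2), since there is no condition $(\mathrm D_q)$ to check. Case (a) follows from proposition~\ref{closed} and lemma~\ref{cofibre}.

In case (b), write $S=\Spec R$. The ring $R$ is a filtered union of Dedekind rings of algebraic numbers, and $d\leq2$. Weight zero motivic cohomology of $R$ and of $R[1/\ell]$ is $\ZZ$, and weight one motivic cohomology vanishes in degrees $\geq3$. So $R[1/\ell]$ satisfies all the conditions in (2), and $Q(R[1/\ell],I)=0$.

By (C), the fraction field of $R$ contains the cyclotomic $\ZZ_\ell$-extension of $\QQ$. The local rings of $R$ at primes above $\ell$ therefore have $\ell$-divisible value groups. By lemma~\ref{pairs}(1) and continuity, $(\Spec R,\Spec R[1/\ell])$ is acyclic. Hence $Q(R,I)\simeq Q(R[1/\ell],I)=0$.

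(4) Let $V$ be a valuation ring of $K=\overline{\CC(\pi)}$ dominating $\CC[\pi]_{(\pi)}$, with maximal ideal $\mathfrak m$. Put
\[A=V[x,y]/(y^2-x^3-x^2-\pi),\qquad Y=\Spec(\CC\oplus\mathfrak mA).\]
By Milnor excision, the reduced cohomology of the pointed scheme $Y$ is the relative cohomology of $A\to A/\mathfrak mA$.

The scheme $\Spec A$ is the complement of a section in the smooth locus of a projective cubic over $V$. By proper base change and relative purity, the reduced \'etale cohomology of $Y$ with $\FF_\ell$-coefficients vanishes. Its reduced cdh cohomology does not. Indeed, $H^1_{\cdh}(A/\mathfrak mA,\FF_\ell)=\FF_\ell$, since the special fibre is an affine line with two points identified. On the other hand, \eqref{Qq} embeds $H^1_{\cdh}(A,\FF_\ell)$ in the group of generically trivial \'etale $\FF_\ell$-torsors. That group is zero because $A$ is a normal domain: it is a filtered union of two-dimensional hypersurface rings with isolated singularities.

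Now let $q=\ell-1$ and $\mathfrak n=(t-1)\subset\CC[t^{\pm1}]$, and put
\[S=\Spec\big(\CC\oplus(\mathfrak mA\otimes_\CC\mathfrak n^{\otimes q})\big).\]
This scheme is integral, and its function field has finite transcendence degree over $\CC$. So it is finite-dimensional. The complement of its base point is a $K$-variety of dimension $\ell$, so $d=\ell$.

By Milnor excision, the reduced cohomology of $S$ with coefficients in $E$ is that of $Y$ with coefficients in $E(-q)[-q]$, and similarly in \'etale cohomology. Thus (C) holds. Condition (B) holds because motivic cohomology vanishes in negative weights, and (A) is clear. However, $Q_q(S)\simeq Q_0(Y)[-q]\neq0$. As $q$ is the only weight occurring in (2), the functor $c_{(\ell)}$ is not fully faithful.
\end{proof}

The first corollary needs no hypothesis on the dimension.

\begin{corollary}\label{aic}
Let $R$ be a normal domain whose fraction field is algebraically closed of exponential characteristic $p$. Then $c[1/p]:\SH[1/p]\to\SH(R)[1/p]$ is fully faithful on torsion spectra. It is fully faithful if and only if $H^i_{\cdh}(R,\QQ)=0$ for $i>0$. This holds whenever $R$ is a Pr\"ufer domain, for example a valuation ring or $\overline{\ZZ}$.
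\end{corollary}

\begin{proof}
We claim that $u/\ell$ is an equivalence for $\ell\neq p$, and that $\Gamma(R,\one)\otimes\QQ\simeq R\Gamma_{\cdh}(R,\QQ)$. Both claims pass to filtered colimits, so we may assume that $R$ is the absolute integral closure of a finitely generated domain. It is then finite-dimensional with algebraically closed residue fields, and the second claim follows from (M1) and (M2).

The spectra of $R$ and $R[1/\ell]$ are irreducible with strictly henselian local rings, so they are \'etale $\FF_\ell$-acyclic. Lemma~\ref{dev}, applied to the fibre of $R\Gamma_{\cdh}(-,\FF_\ell)\to R\Gamma_{\et}(-,\FF_\ell)$, then gives $Q(R,M\ZZ)=0$. With proposition~\ref{closed} we get $Q(R,\one)=0$, which proves the first claim.

The first two assertions of the corollary follow. If $R$ is Pr\"ufer, its local rings are henselian valuation rings. So $R\Gamma_{\cdh}(-,\QQ)$ restricts to the constant Zariski sheaf on the irreducible space $\Spec R$, and has no higher cohomology.
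\end{proof}

\begin{corollary}\label{noeth}
Let $S$ be Noetherian and finite-dimensional with $d_\ell(S)<\infty$. If $c_{(\ell)}$ is fully faithful, then $\ell$ is invertible on $S$.
\end{corollary}

\begin{proof}
By (B) and (C), $S$ is connected and $S[1/\ell]$ is nonempty. If $\ell$ is not invertible, some point $s\in S[1/\ell]$ specializes to a point of characteristic $\ell$. Then $\kappa(s)$ has characteristic zero and carries a discrete valuation which is positive on $\ell$. By (C), it also contains the cyclotomic $\ZZ_\ell$-extension of $\QQ$, in which $\ell$ is infinitely ramified. This is impossible.
\end{proof}

\begin{corollary}\label{three}
Let $X$ be a smooth connected complex variety of dimension $\leq3$. Then $c:\SH\to\SH(X)$ is fully faithful if and only if $X(\CC)$ is $\ZZ$-acyclic and $\mathrm{CH}^2(X)/6=0$. In dimension $\leq2$, the second condition follows from the first.
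\end{corollary}

\begin{proof}
Conditions (A) and (B) hold, and (C) holds for all $\ell$ exactly when $X(\CC)$ is $\ZZ$-acyclic. We have $d\leq3$, and $H^i(X,\FF_\ell(q))=0$ for $i>2q$. So $(\mathrm D_1)$ holds. Condition $(\mathrm D_2)$ occurs only for $\ell=2,3$, and says that $\mathrm{CH}^2(X)/\ell=0$. In dimension $\leq2$ we have $Q_2(X)=0$, so this vanishing follows from (C). Now apply theorem~\ref{full}.
\end{proof}

\section{Generalized \'Etale Suslin-Voevodsky Theorem}\label{SVsection}
In this section, we pass from spheres to arbitrary effective spectra. Since proposition~\ref{spheres} allows singular bases, this can be done by compactification. The gain in weight given by duality is the one familiar from Suslin's theorem on higher Chow groups \cite{Su}.

\begin{theorem}\label{susvoe}
Let $S$ be a finite-dimensional $\ZZ[1/\ell]$-scheme and $d\geq0$. The following are equivalent.
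\begin{enumerate}[\upshape(i)]
\item $S$ is nonreal and $d_\ell(S)\leq d$.
\item For every quasi-compact open $U\subset S$ and every $d$-effective $E\in\SH(U)$, the map $\Gamma(U,E/\ell)\to\Gamma_{\et}(U,E/\ell)$ is an equivalence.
\end{enumerate}
\end{theorem}

For an algebraically closed field and $d=0$, statement (ii) is the generalized Suslin-Voevodsky theorem of \cite{Za} with finite coefficients.

We will use the following construction twice. Let $s\in S$, and let $L/\kappa(s)$ be a finite separable extension. Choose an affine open $U\ni s$ and an affine \'etale $U$-scheme $U'$ with fibre $\Spec L$ over $s$. The point $\Spec\kappa(s)$ is the limit of the finitely presented closed subschemes $i:Z\to U$ containing $s$, as $U$ and $Z$ shrink. When they are small enough, $Y=U'\times_UZ$ is finite \'etale over $Z$. For the map $p:Y\to U$, duality for finite \'etale maps and localization give
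\begin{equation}\label{point}
p_*\one\simeq i_*\Sigma^\infty_+Y\simeq\Sigma^\infty\big(U'/(U'\setminus Y)\big).
\end{equation}
In particular, $p_*\one$ is effective.

\begin{proof}[Proof of theorem~\ref{susvoe}]
Assume (i). By Zariski descent, we may take $U=S$ affine. By lemma~\ref{exc}, it suffices to show that $Q(S,E)=0$ for $E=\Sigma^\infty_+X(d)$, where $X$ is affine and \'etale over some $\bA^r_S$.

By Zariski's main theorem and Noetherian approximation, $X$ is open in a scheme $\bar X$ which is finite and finitely presented over $\PP^r_S$, with finitely presented closed complement $\partial X$. Let $g$ and $g'$ be the structure maps of $\bar X$ and $\partial X$. The tangent bundle of $X$ is trivial, so relative purity and localization give
\[\Sigma^\infty_+X\simeq\fib(g_*\one\to g'_*\one)(r)[2r].\]
Both $g$ and $g'$ factor as a finitely presented closed immersion followed by a projective space, so realization commutes with $g_*$ and $g'_*$. Hence
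\[Q(S,E)\simeq\fib\big(Q(\bar X,\one(d+r))\to Q(\partial X,\one(d+r))\big)[2r].\]
The schemes $\bar X$ and $\partial X$ are finite-dimensional and nonreal. Their residue fields have transcendence degree $\leq r$ over those of $S$, so they have $d_\ell\leq d+r$. Both terms vanish by proposition~\ref{spheres}.

Assume (ii), and apply it to $E=p_*\one\wedge M\ZZ(d)$, with $p$ as in \eqref{point}. We get $Q_d(Y)=0$, and in the limit $Q_d(L)=0$. By \eqref{Qq}, $H^i_{\et}(L,\mu_\ell^{\otimes d})=0$ for $i>d$. As $L$ was arbitrary, $\cd_\ell(\kappa(s))\leq d$.

For $\ell=2$, this also shows that $S$ is nonreal. For odd $\ell$, let $\one^-$ be the summand of $\one[1/2]$ on which $\langle-1\rangle=-1$. It is effective and $\eta$-periodic, hence $d$-effective. Its realization is zero, because $\one^-$ vanishes over separably closed fields. So $\Gamma(S,\one^-/\ell)=0$. But if a residue field could be ordered, the signature would detect the unit in $\pi_0\Gamma(S,\one^-/\ell)$. Thus $S$ is nonreal.
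\end{proof}

Finally, let $c_S$ be the colimit preserving functor from sheaves of spectra on the small Nisnevich site of $S$ to $\SH(S)$ which sends an \'etale $S$-scheme $U$ to $\Sigma^\infty_+U$. Over a separably closed field, this is $c$. An object is \textit{$\ell$-power torsion} if it vanishes after inverting $\ell$.

\begin{theorem}\label{sheaves}
Let $S$ be finite-dimensional. Then $c_S$ is fully faithful on $\ell$-power torsion objects if and only if every residue field of $S$ is separably closed of characteristic different from $\ell$.
\end{theorem}

\begin{proof}
The right adjoint of $c_S$ preserves colimits. So the first condition says that
\begin{equation}\label{unit}
\mathcal F(U)/\ell\to\Gamma(U,c_S\mathcal F/\ell)
\end{equation}
is an equivalence for all sheaves $\mathcal F$ and all quasi-compact \'etale $S$-schemes $U$.

Suppose that the residue fields are separably closed of characteristic different from $\ell$. Then the small Nisnevich and \'etale topoi of $S$ agree and are hypercomplete. The composite of \eqref{unit} with the map to $\Gamma_{\et}(U,c_S\mathcal F/\ell)$ is therefore an equivalence. Since $c_S\mathcal F$ is effective, the latter map is an equivalence by theorem~\ref{susvoe} with $d=0$. Hence so is \eqref{unit}.

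Conversely, apply \eqref{unit} to the sheaves $\Sigma^\infty(U'/(U'\setminus Y))$ of \eqref{point}, and pass to the colimit as $U$ and $Z$ shrink. We obtain
\[\Sigma^\infty_+\mathrm{Hom}_{\kappa(s)}(L,\kappa(s))/\ell\simeq\Gamma(L,\one/\ell).\]
The right side has $\pi_0=\mathrm{GW}(L)/\ell\neq0$, so $L=\kappa(s)$. Thus $\kappa(s)$ is separably closed, and $\Gamma(\kappa(s),\one/\ell)\simeq\bS/\ell$. This spectrum is not $K(1)$-acyclic, so $\operatorname{char}\kappa(s)\neq\ell$ by (M6).
\end{proof}

\end{document}
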